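\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lfrac}{(-\Delta)^{\frac12}}
\newcommand{\dI}{\mathrm{d}_I}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Blow-up for a nonlocal Liouville equation by min-max]{Blow-up for a nonlocal Liouville type equation\\ by an elementary min-max}
\author{Claude}
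\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\Lfrac u=\eps\kappa(x)e^u$ in a union $I$ of $d$ bounded intervals, with $u=0$ outside $I$. Cozzi and Fern\'andez showed by a Lyapunov--Schmidt reduction that, for each $1\le m\le d$, it has solutions with total mass tending to $2m\pi$ which blow up at $m$ interior points as $\eps\to0$. We give a short proof of their theorem, in which a free energy is maximized over $m$ masses and then minimized over $m$ probability densities. Neither an approximate solution nor a linearized operator appears, and $\kappa$ only has to lie between two positive constants.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $I_1,\dots,I_d\subset\R$ be bounded open intervals whose closures are pairwise disjoint, and call $I$ their union. Given $\eps\in(0,1)$ and a measurable function $\kappa$ with $0<\inf_I\kappa\le\sup_I\kappa<\infty$, we look for solutions of
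\begin{equation}\label{P}\tag{$P_\eps$}
\left\{
\begin{aligned}
\Lfrac u&=\eps\kappa(x)e^u, &&\text{in } I,\\
u&>0, &&\text{in } I,\\
u&=0, &&\text{in } \R\setminus I,
\end{aligned}
\right.
\qquad\text{where}\quad
\Lfrac u(x):=\frac1\pi\,\mathrm{P.V.}\!\int_\R\frac{u(x)-u(y)}{(x-y)^2}\,dy.
\end{equation}
We are interested in solutions that concentrate at several points when $\eps$ is small.

Equations of this kind describe flat conformal metrics on a half-plane with prescribed geodesic curvature along the boundary; see \cite{DMR}. They are also the counterpart on the line of the planar equation $-\Delta u=\eps^2\kappa e^u$, whose concentrating solutions were obtained by perturbation methods in \cite{BP,dPKM,EGP}. For one interval and $\kappa\equiv1$, DelaTorre, Hyder, Martinazzi and Sire \cite{DHMS} proved that the mass $\eps\int_Ie^u$ takes exactly the values in $(0,2\pi)$, and that blow-up occurs as it approaches $2\pi$. Several intervals allow for larger masses. The following statement is due to Cozzi and Fern\'andez \cite[Theorem 1.1]{CF}, who assume $d\ge2$ and $\kappa\in C^2(\overline I)$.

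\begin{theorem}\label{main}
Let $m$ be an integer with $1\le m\le d$. There is $\eps_\star\in(0,1)$ such that \eqref{P} has a solution $u_\eps$ for every $\eps\in(0,\eps_\star)$, and
\[
\lim_{\eps\to0}\eps\int_I\kappa e^{u_\eps}\,dx=2m\pi .
\]
Furthermore, every sequence in $(0,\eps_\star)$ tending to $0$ has a subsequence $(\eps_n)$ for which there are distinct points $\xi_1,\dots,\xi_m\in I$ such that, for all $\delta>0$:
\begin{itemize}
\item[$\circ$] the functions $u_{\eps_n}$ are uniformly bounded in $I\setminus\bigcup_{j=1}^m(\xi_j-\delta,\xi_j+\delta)$;
\item[$\circ$] $\sup_{(\xi_j-\delta,\,\xi_j+\delta)}u_{\eps_n}\to\infty$ as $n\to\infty$, for each $j$.
\end{itemize}
\end{theorem}

By a solution we mean a bounded weak solution in $H^{\frac12}(\R)$. Standard regularity theory \cite{RS,S} shows that it belongs to $C^{0,\frac12}(\R)$. If $\kappa$ is locally H\"older continuous, as it is in \cite{CF}, then the solution has a locally H\"older continuous derivative in $I$ and \eqref{P} holds pointwise.

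The proof in \cite{CF}, which is the only earlier one we know of, follows the scheme of \cite{dPKM}. It builds an approximate solution out of bubbles, inverts the linearized operator in weighted spaces using the non-degeneracy of the bubbles, solves a projected problem, and expands a reduced energy. This also gives the profile of the solutions and information on the position of the points $\xi_j$. These refinements are not part of Theorem~\ref{main}, and we do not recover them.

Our unknown is instead the right-hand side of the equation. We write it as $2\pi\sum_jt_j\rho_j$, where the $\rho_j$ are probability densities on $m$ separate parts of $I$, and we maximize the free energy in $t$ before minimizing it in $\rho$. The reason this works can be seen on a quadratic polynomial. Put $L=\log\frac1\eps$. Up to a constant, the entropy of $\rho_j$ is at least its energy $E_j$, so the $j$-th part of the free energy is essentially at least
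\[
t_j(L+E_j)-t_j^2E_j .
\]
The maximum of this expression in $t_j$ is $(L+E_j)^2/(4E_j)$, and it is smallest when $E_j=L$, in which case $t_j=1$. This selects both the scale $\eps$ and the mass $2\pi$. It also forces entropy and energy to differ by a bounded amount, and one inequality (Proposition~\ref{entropy}) then shows that $\rho_j$ concentrates at a single interior point. Apart from textbook facts on Green functions and weak convergence, we only use Jensen's inequality and Young's inequality
\begin{equation}\label{young}
ab\le a\log a+e^b,\qquad\text{for all } a\ge0,\ b\in\R .
\end{equation}

The ingredients have well-known sources. The free energy is that of the mean field theory of vortices \cite{CLMP,K}. A variational approach in this spirit was suggested in \cite{DHMS} for masses below $2\pi$, and \cite{BCN} studies how a microcanonical principle shares the mass among the components of a planar domain. Maximizing over one scalar for each bump is Nehari's method \cite{N}; see \cite{BGH,GG} for multibump versions. Optimizing over densities under a pointwise bound, and comparing with a small patch, goes back to Turkington \cite{T}. We differentiate the maximum as in Danskin \cite{D}. Finally, Proposition~\ref{entropy} is a logarithmic Hardy--Littlewood--Sobolev inequality \cite{B,CL} with a remainder and a non-optimal additive constant; see \cite{Ca} for stability results for the sharp inequality. Our proof of it combines \eqref{young}, used as in \cite[Lemma 3.1]{BCC}, with a normalization by the concentration function \cite{L} and with the principle that spreading the mass improves the constant \cite{ChL}.

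\subsection*{Organization of the paper}
Section~\ref{sec:green} contains two bounds for the Green function, and Section~\ref{sec:entropy} compares entropy with energy. The solutions are produced in Section~\ref{sec:minmax}, and their blow-up is established in Section~\ref{sec:blowup}. Throughout, $C$ and the bounds implicit in $O(1)$ depend only on $I$, $\inf_I\kappa$ and $\sup_I\kappa$. We write $\log^\pm a:=\max\{\pm\log a,0\}$.

\section{The Green function}\label{sec:green}

Let $g$ be the classical Green function of the planar domain $\Omega:=\C\setminus(\R\setminus I)$, normalized so that $g(z,w)+\log|z-w|$ is harmonic in $z$. Recall that Green functions are positive, symmetric and conformally invariant, and that they increase with the domain \cite[Section 4.4]{R}. For $f\in L^\infty(I)$ we set
\[
\G f(x):=\int_Ig(x,y)f(y)\,dy\quad\text{for } x\in I,\qquad \G f:=0\quad\text{in }\R\setminus I .
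\]
We shall use the standard representation formula: $u=\frac1\pi\G f$ is the weak solution of
\begin{equation}\label{linear}
\Lfrac u=f\quad\text{in } I,\qquad u=0\quad\text{in }\R\setminus I .
\end{equation}
Indeed, the Green potential $U(z)=\frac1\pi\int_Ig(z,y)f(y)\,dy$ is bounded and continuous, has finite Dirichlet energy, vanishes on $\R\setminus I$, and is even in $\operatorname{Im}z$. In $\Omega$, the distribution $-\Delta U$ is the measure $2f\,dx$ on $I$. So $U$ is the harmonic extension of $u$ to the upper half-plane, and its outer normal derivative on $I$, which is $\Lfrac u$, equals $f$.

\begin{lemma}\label{green}
Let $\dI(y):=\dist(y,\R\setminus I)$. For all distinct $x,y\in I$,
\[
\log\frac{\dI(y)}{|x-y|}\le g(x,y)\le\log\frac{|x-y|+\dI(y)}{|x-y|}+C .
\]
\end{lemma}

\begin{proof}
The lower bound holds because $g>0$ and $\Omega$ contains the disc of center $y$ and radius $\dI(y)$.

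For the upper bound, let $p\in\partial I$ satisfy $|y-p|=\dI(y)$. There is a closed segment $J\subset\R\setminus I$ with endpoints $p$ and $q$, whose length $\ell>0$ depends only on $I$. The function $M(z):=(z-p)/(z-q)$ is positive on $I$, and $\sqrt M$ maps the complement of $J$ in the Riemann sphere conformally onto the right half-plane. The Green function of this half-plane is $\log|(a+\bar b)/(a-b)|$. Hence
\[
e^{g(x,y)}\le\frac{\sqrt{M(x)}+\sqrt{M(y)}}{\big|\sqrt{M(x)}-\sqrt{M(y)}\big|}
\le2\,\frac{M(x)+M(y)}{|M(x)-M(y)|}
=2\,\frac{|x-p||y-q|+|y-p||x-q|}{\ell\,|x-y|}.
\]
To conclude, note that $|x-q|$ and $|y-q|$ are bounded, while $|x-p|$ and $|y-p|$ are at most $|x-y|+\dI(y)$.
\end{proof}

In particular,
\begin{equation}\label{gcrude}
0<g(x,y)\le\log\frac{C}{|x-y|},\qquad\text{for all } x,y\in I .
\end{equation}
Thus $\int_Ie^{g(x,y)/2}\,dy\le C$. Applying \eqref{young} with $a=f(y)$ and $b=g(x,y)/2$, we obtain
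\begin{equation}\label{potential}
0\le\G f\le2\int_If\log^+f+C,\qquad\text{for all bounded } f\ge0 .
\end{equation}

\section{Entropy and energy}\label{sec:entropy}

By a \emph{density} we mean a bounded function $\rho\ge0$ which vanishes outside $I$ and has integral $1$. Define the entropy and the (symmetric, bilinear) energy by
\[
S(\rho):=\int\rho\log\rho,\qquad E(\rho,\sigma):=\iint g(x,y)\rho(x)\sigma(y)\,dx\,dy .
\]
This section is devoted to the following inequality. Its first remainder measures how far $\rho$ is from being concentrated at one point, and the second one prevents concentration at $\partial I$.

\begin{proposition}\label{entropy}
For every density $\rho$ there is a point $\xi\in\R$ such that
\begin{equation}\label{SE}
\begin{aligned}
S(\rho)-E(\rho,\rho)\ge{}&\frac16\int\log\big(1+e^{S(\rho)}|x-\xi|\big)\,\rho(x)\,dx\\
&+\iint\log\frac1{|x-y|+\dI(y)}\,\rho(x)\rho(y)\,dx\,dy-C .
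\end{aligned}
\end{equation}
In particular, $S(\rho)-E(\rho,\rho)\ge-C$.
\end{proposition}

\begin{proof}
The function $r\mapsto\max_{x\in\R}\int_{x-r}^{x+r}\rho$ is continuous and rises from $0$ to $1$. Choose $r>0$ at which it equals $\frac23$, and a point $\xi$ where the maximum is attained. Then $h(y):=r\rho(\xi+ry)$ has integral $1$ and satisfies
\begin{equation}\label{normal}
\int_{x-1}^{x+1}h\le\frac23=\int_{-1}^1h,\qquad\text{for all } x\in\R .
\end{equation}
Set
\[
P:=\int h\log^+h,\qquad N:=\int h\log^-h,\qquad T:=\int\log(1+|y|)\,h(y)\,dy .
\]
Changing variables, we find $P-N=S(\rho)+\log r$ and
\begin{equation}\label{scale}
S(\rho)+\iint\log|x-y|\,\rho(x)\rho(y)\,dx\,dy=P-N+\iint\log|x-y|\,h(x)h(y)\,dx\,dy .
\end{equation}

We need three estimates. First, \eqref{young} with $a=h(y)$ and $b=-\frac45\log|x-y|$, followed by \eqref{normal}, gives
\begin{align*}
\iint\log^-|x-y|\,h(x)h(y)\,dx\,dy
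&\le\frac54\iint_{|x-y|<1}h(x)\Big(h(y)\log^+h(y)+|x-y|^{-\frac45}\Big)\,dx\,dy\\
&\le\frac56P+C .
\end{align*}
Second, $|x-y|\ge\frac13(1+|y|)$ whenever $|x|<1$ and $|y|>2$. Keeping only this region and its mirror image across the diagonal, we get
\[
\iint\log^+|x-y|\,h(x)h(y)\,dx\,dy\ge2\cdot\frac23\int_{|y|>2}\log\frac{1+|y|}3\,h(y)\,dy\ge\frac43T-C .
\]
Third, \eqref{young} with $a=h(y)$ and $b=-\frac76\log(1+|y|)$ yields
\[
N\le\frac76T+\int_\R(1+|y|)^{-\frac76}\,dy=\frac76T+C .
\]
Consequently, \eqref{scale} is at least $\frac16(P+T)-C$. Since $re^{S(\rho)}=e^{P-N}\le e^P$ and $P\ge0$, we also have
\[
\int\log\big(1+e^{S(\rho)}|x-\xi|\big)\,\rho(x)\,dx\le\int\log\big(1+e^P|y|\big)\,h(y)\,dy\le P+T .
\]
Together with the upper bound in Lemma~\ref{green}, these two facts prove \eqref{SE}. The last assertion follows because both integrands in \eqref{SE} have a logarithmic factor bounded below by $-C$.
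\end{proof}

\section{The min-max problem}\label{sec:minmax}

From now on $L:=\log\frac1\eps$, and $\eps$ is small in terms of $I$, $\inf_I\kappa$ and $\sup_I\kappa$. We divide $I$ into the $m$ sets
\[
A_j:=I_j\quad\text{for } j<m,\qquad A_m:=I_m\cup\dots\cup I_d .
\]
These lie at positive distance from one another; it is here that the hypothesis $m\le d$ is used. Let $Q:=[\frac12,\frac32]^m$, and let $X_\eps$ be the set of $m$-tuples $\rho=(\rho_1,\dots,\rho_m)$ of densities such that
\[
\rho_j=0\quad\text{outside } A_j\qquad\text{and}\qquad\rho_j\le\eps^{-8m}.
\]
We abbreviate $S_j:=S(\rho_j)$ and $E_j:=E(\rho_j,\rho_j)$. Our goal in this section is the next result.

\begin{proposition}\label{existence}
For every small $\eps$ there are $t\in Q$ and $\rho\in X_\eps$ such that $u:=2\sum_jt_j\G\rho_j$ satisfies
\begin{equation}\label{EL}
\eps\kappa e^u=2\pi\sum_{j=1}^mt_j\rho_j\qquad\text{a.e. in } I,
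\end{equation}
and, for all $j$,
\begin{equation}\label{bounds}
|S_j-E_j|\le C,\qquad|S_j-L|\le C\sqrt L,\qquad|t_j-1|\le\frac C{\sqrt L}.
\end{equation}
\end{proposition}

By \eqref{linear} and the positivity of $g$, such a function $u$ solves \eqref{P}. To find it we introduce, for $\tau\in Q$ and $\rho\in X_\eps$,
\[
F(\tau,\rho):=\sum_{j=1}^m\tau_j\left(\int\rho_j\log\frac{2\pi\tau_j\rho_j}{\eps\kappa}-1\right)-\sum_{i,j=1}^m\tau_i\tau_jE(\rho_i,\rho_j),
\qquad\Phi(\rho):=\max_{\tau\in Q}F(\tau,\rho).
\]

\begin{lemma}\label{minimizer}
For small $\eps$, the functional $\Phi$ has a minimizer $\rho$ in $X_\eps$. The function $F(\cdot,\rho)$ has exactly one maximum point $t$ in $Q$, and \eqref{bounds} holds.
\end{lemma}

\begin{proof}
The set $X_\eps$ is bounded, closed and convex in $L^2(I)^m$. On it, each $S_j$ is convex and continuous, hence weakly lower semicontinuous. Each $E(\rho_i,\rho_j)$ is weakly continuous, since $g\in L^2(I\times I)$ is the kernel of a compact operator. Therefore $\Phi$ is a supremum of weakly lower semicontinuous functions, and attains its minimum provided $X_\eps\ne\varnothing$.

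By \eqref{gcrude}, we have $0\le E(\rho_i,\rho_j)\le C$ for $i\ne j$. Hence, for every $\rho\in X_\eps$,
\begin{equation}\label{F1}
F(\tau,\rho)=\sum_{j=1}^m\Big(\tau_j(L+S_j)-\tau_j^2E_j\Big)+R(\tau,\rho),\qquad\text{with }\ \|R(\cdot,\rho)\|_{C^2(Q)}\le C .
\end{equation}
Take for $\rho_j$ the uniform density on the interval of length $\eps$ centered at the midpoint of $I_j$. This defines an element of $X_\eps$ with $S_j=L$ and, by the lower bound in Lemma~\ref{green}, $E_j\ge L-C$. Since $2\tau_j-\tau_j^2\le1$, we infer from \eqref{F1} that
\begin{equation}\label{level}
\min_{X_\eps}\Phi\le mL+C .
\end{equation}

Let now $\rho$ be a minimizer, so that $F(\tau,\rho)\le mL+C$ for all $\tau\in Q$. The choice $\tau=\one:=(1,\dots,1)$ gives $\sum_j(S_j-E_j)\le C$. Each summand is at least $-C$ by Proposition~\ref{entropy}, whence $|S_j-E_j|\le C$. We may therefore rewrite \eqref{F1} as
\begin{equation}\label{F2}
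F(\tau,\rho)=mL+\sum_{j=1}^m\Big((\tau_j-1)(L-E_j)-(\tau_j-1)^2E_j\Big)+O(1).
\end{equation}
Next, take $\tau_j=1\pm L^{-1/2}$ and all other coordinates equal to $1$. By \eqref{level} and \eqref{F2},
\[
\frac{|L-E_j|}{\sqrt L}\le C+\frac{E_j}L\le C+1+\frac{|L-E_j|}L .
\]
For $L\ge4$ the last term can be absorbed on the left. Thus $|E_j-L|\le C\sqrt L$, and the same is true of $|S_j-L|$.

In particular $E_j\ge L/2$ for small $\eps$. By \eqref{F1}, the function $F(\cdot,\rho)$ is then strictly concave on $Q$, so its maximum point $t$ is unique. Finally, $F(t,\rho)\ge F(\one,\rho)$ and \eqref{F2} give
\[
\frac L2|t-\one|^2\le C\sqrt L\,|t-\one|+C,
\]
which implies $|t-\one|\le C/\sqrt L$.
\end{proof}

It remains to derive the equation, and for this one competitor is enough.

\begin{proof}[Proof of Proposition~\ref{existence}]
Let $\rho$ and $t$ be given by Lemma~\ref{minimizer}, and let $u:=2\sum_jt_j\G\rho_j$. Define
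\[
Z_j:=\int_{A_j}\kappa e^u,\qquad\sigma_j:=\frac{\kappa e^u}{Z_j}\ \text{ in } A_j,\qquad\sigma_j:=0\ \text{ elsewhere}.
\]
As $\int\rho_j\log^+\rho_j\le S_j+|I|$, estimates \eqref{potential} and \eqref{bounds} give $0\le u\le6mL+C\sqrt L\le7mL$. So $\sigma_j\le C\eps^{-7m}\le\eps^{-8m}$, that is, $\sigma\in X_\eps$. We claim that $\rho=\sigma$.

For $s\in(0,1)$, put $\rho^s:=(1-s)\rho+s\sigma\in X_\eps$. Since $S$ is convex and $E$ is bilinear,
\[
F(\tau,\rho^s)\le F(\tau,\rho)+s\Lambda(\tau)+Ks^2,\qquad\text{for all }\tau\in Q,
\]
where $K$ is independent of $s$ and $\tau$, and $\Lambda$ is the polynomial
\[
\Lambda(\tau):=\sum_{j=1}^m\tau_j\int\left(\sigma_j\log\frac{\sigma_j}\kappa-\rho_j\log\frac{\rho_j}\kappa\right)-2\sum_{i,j=1}^m\tau_i\tau_jE(\rho_i,\sigma_j-\rho_j).
\]
Let $t^s$ be a maximum point of $F(\cdot,\rho^s)$ in $Q$. By the minimality of $\rho$,
\begin{equation}\label{danskin}
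F(t,\rho)=\Phi(\rho)\le\Phi(\rho^s)=F(t^s,\rho^s)\le F(t^s,\rho)+s\Lambda(t^s)+Ks^2 .
\end{equation}
Hence every limit point of $t^s$ as $s\to0$ maximizes $F(\cdot,\rho)$, and so $t^s\to t$ by uniqueness. Since $F(t^s,\rho)\le F(t,\rho)$, it also follows from \eqref{danskin} that $\Lambda(t^s)\ge-Ks$. Letting $s\to0$ and recalling the definitions of $u$ and $\sigma_j$, we arrive at
\[
0\le\Lambda(t)=\sum_{j=1}^mt_j\int_{A_j}\left(\sigma_j\log\frac{\sigma_j}{\kappa e^u}-\rho_j\log\frac{\rho_j}{\kappa e^u}\right)=-\sum_{j=1}^mt_j\int_{A_j}\rho_j\log\frac{\rho_j}{\sigma_j}.
\]
By Jensen's inequality, each of the last integrals is positive unless $\rho_j=\sigma_j$ a.e. The claim follows.

By \eqref{bounds}, the point $t$ lies in the interior of $Q$. Therefore
\[
0=\partial_{\tau_j}F(t,\rho)=\int_{A_j}\rho_j\log\frac{2\pi t_j\rho_j}{\eps\kappa e^u}=\log\frac{2\pi t_j}{\eps Z_j}.
\]
Thus $2\pi t_j\rho_j=\eps Z_j\sigma_j=\eps\kappa e^u$ a.e.\ in $A_j$, which is \eqref{EL}.
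\end{proof}

\section{The blow-up}\label{sec:blowup}

We are ready to read off the behaviour of the solutions from Proposition~\ref{entropy}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $t$, $\rho$ and $u=u_\eps$ be as in Proposition~\ref{existence}; we leave the dependence of $t$ and $\rho$ on $\eps$ implicit. Then $u_\eps$ solves \eqref{P}, and by \eqref{EL} and \eqref{bounds}
\[
\eps\int_I\kappa e^{u_\eps}=2\pi\sum_{j=1}^mt_j=2m\pi+O\big(L^{-1/2}\big).
\]
For the remaining assertions it suffices to consider $\delta\in(0,1)$.

\medskip
\noindent\textbf{Step 1:} \emph{Each $\rho_j$ concentrates at one point.}
Let $\xi_{j,\eps}$ be the point that Proposition~\ref{entropy} associates with $\rho_j$. Both integrals in \eqref{SE} are bounded below, and $S_j-E_j\le C$. As $S_j\ge L/2$, we deduce that
\begin{equation}\label{two}
\begin{gathered}
\int\log\big(1+e^{L/2}|x-\xi_{j,\eps}|\big)\,\rho_j(x)\,dx\le C,\\
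\iint\log\frac1{|x-y|+\dI(y)}\,\rho_j(x)\rho_j(y)\,dx\,dy\le C .
\end{gathered}
\end{equation}
By concavity, $\log(1+\delta e^{L/2})\ge\delta L/2$. So the first inequality shows that $\rho_j$ has mass at most $C/(\delta L)$ outside $(\xi_{j,\eps}-\delta,\xi_{j,\eps}+\delta)$. In particular $\dist(\xi_{j,\eps},A_j)\to0$. Any sequence tending to $0$ thus has a subsequence $(\eps_n)$ along which $\xi_{j,\eps_n}\to\xi_j\in\overline{A_j}$ for all $j$. The points $\xi_j$ are distinct, because the sets $\overline{A_j}$ are disjoint. From now on $\eps=\eps_n$ and $B_j:=(\xi_j-\delta,\xi_j+\delta)$. For each $\delta$ and all large $n$, we have
\begin{equation}\label{tail}
\int_{I\setminus B_j}\rho_j\le\frac C{\delta L}.
\end{equation}

\medskip
\noindent\textbf{Step 2:} \emph{The points $\xi_j$ lie in $I$.}
Suppose that $\xi_j\in\partial I$. Then $|x-y|+\dI(y)\le3\delta$ for $x,y\in B_j\cap I$, and $|x-y|+\dI(y)\le C$ for all $x,y\in I$. Letting $n\to\infty$ in the second inequality of \eqref{two} and using \eqref{tail}, we get $\log\frac1{3\delta}\le C$. This is false for small $\delta$.

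\medskip
\noindent\textbf{Step 3:} \emph{Boundedness away from the $\xi_j$.}
Let $x\in I$ satisfy $|x-\xi_j|\ge2\delta$ for all $j$. We use \eqref{gcrude} for the part of $\rho_j$ inside $B_j$, and \eqref{potential} for the rest. Since $\log^+\rho_j\le8mL$, estimate \eqref{tail} gives, for large $n$,
\[
\G\rho_j(x)\le\log\frac C\delta+2\int_{I\setminus B_j}\rho_j\log^+\rho_j+C\le\log\frac C\delta+16mL\cdot\frac C{\delta L}+C\le\frac C\delta .
\]
Hence $0<u_{\eps_n}(x)\le C/\delta$. The finitely many remaining $u_{\eps_n}$ are bounded functions, and $\delta$ is arbitrary, so the first assertion on $(u_{\eps_n})$ is proved.

\medskip
\noindent\textbf{Step 4:} \emph{Blow-up at the $\xi_j$.}
By \eqref{EL}, \eqref{bounds} and \eqref{tail},
\[
\eps_n\int_{B_j\cap I}\kappa e^{u_{\eps_n}}\ge2\pi t_j\int_{B_j}\rho_j\longrightarrow2\pi .
\]
Therefore $\sup_{B_j}u_{\eps_n}\ge\log\frac1{\eps_n}-C$ for large $n$, and the proof is finished.
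\end{proof}

\begin{remark}
As in \cite{CF}, one can choose which $m$ intervals carry the blow-up points. Label them $I_1,\dots,I_m$, and add to the definition of $X_\eps$ the condition $\rho_m\le1$ in $A':=A_m\setminus I_m$. By \eqref{tail}, this forces $\xi_m\in I_m$. The only new point to check is that the competitor $\sigma$ satisfies the extra condition. Now $u\le C$ in $A'$ by \eqref{gcrude}, while Jensen's inequality and \eqref{bounds} give
\[
\log Z_m\ge\int\rho_m\big(u+\log\kappa-\log\rho_m\big)\ge2t_mE_m-S_m-C\ge\frac L2 .
\]
Thus $\sigma_m\le C\sqrt\eps\le1$ in $A'$, as required.
\end{remark}

\end{document}
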